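\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\Abs}[1]{\left\| #1 \right\|}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\mean}[1]{\bigl\langle #1 \bigr\rangle}
\newcommand{\p}[1]{\left( #1 \right)}
\DeclareMathOperator{\e}{e}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Piatetski-Shapiro via Fourier inversion]
{Piatetski-Shapiro sequences via Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Spiegelhofer compares the sum of a bounded arithmetic function
$\varphi$ along a sequence $\lfloor f(n)\rfloor$ with the sum of
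$\varphi(m)(f^{-1})'(m)$. The error is controlled by an $L^1$-norm of short
exponential sums with coefficients $\varphi(m)$. We give a short proof of this
theorem, whose only tools beyond calculus are Fourier inversion and
orthogonality. Under the same hypotheses, the proof also reduces the factor
$(\log A)^3$ in the error term to $\log A$.
\end{abstract}

\maketitle

\section{Introduction}

For a noninteger exponent $c>1$, the numbers $\floor{n^c}$ form a
\emph{Piatetski-Shapiro sequence}. The name recalls the asymptotic formula for
the primes in such a sequence, obtained in~\cite{P53} for $c<12/11$. One expects
many other arithmetic functions to have the same mean behaviour on $\floor{n^c}$
as on all integers. Mauduit and Rivat~\cite{MR05} confirmed this for
$q$-multiplicative functions of modulus one and $c<7/5$.

Spiegelhofer~\cite{S14} found a criterion that applies to any bounded function.
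To state it, call a twice continuously differentiable function $f:\dR^+\to\dR$
\emph{admissible} if $f,f',f''>0$ and if, for some $c_1\geq 1/2$ and $c_2>0$,
\begin{equation}\label{eqn:doubling}
  c_1f''(x)\leq f''(y)\leq c_2f''(x)\qquad(0<x\leq y\leq 2x).
\end{equation}
The powers $x^c$ with $1<c<2$ are examples. For a complex valued arithmetic
function $\varphi$ put
\begin{align*}
  E(A)&=\sum_{A<n\leq 2A}\varphi\p{\floor{f(n)}}
        -\sum_{f(A)<m\leq f(2A)}\varphi(m)\p{f^{-1}}'(m),\\
  J(A,z)&=\frac 1z\int_0^1\sup_{f(A)<x\leq f(2A)}
        \Biggl|\sum_{x<m\leq x+z}\varphi(m)\e(m\theta)\Biggr|\ud\theta.
\end{align*}

\begin{thmA}[{Spiegelhofer~\cite[Theorem 1]{S14}}]
Let $f$ be admissible, $A_0\geq 2$ and $f'(A_0)\geq 1$. Whenever
$\abs{\varphi}\leq 1$, $A\geq A_0$ is an integer and $z>0$, one has
\[
  \frac{\abs{E(A)}}A\leq C\p{\frac{f''(A)}{f'(A)^2}z^2+f'(A)(\log A)^3J(A,z)},
\]
where $C$ depends only on $f$.
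\end{thmA}

The proof in~\cite{S14}, which is the only one we know of, has two stages.
First $\floor{f(n)}$ is replaced on short intervals by Beatty sequences
$\floor{n\alpha+\beta}$, and the Erd\H{o}s--Tur\'an inequality bounds the number
of mismatches. A variant of this stage appears in the work of M\"ullner and
Spiegelhofer~\cite{MS17}. Then membership in a Beatty sequence is expressed by
sawtooth functions, to which Vaaler's approximation theorem is applied. The
resulting sums have lengths depending on $\alpha$ and must be completed, and the
error in Vaaler's theorem gives a second family of sums to be estimated.

Here we take the Fourier transform on $\dR$ of the step function
$\varphi(\floor y)$, after restricting $\varphi$ to an interval of length $z$ and
smoothing slightly. This transform is the very sum that occurs in $J(A,z)$,
multiplied by an explicit factor. Hence there is no Beatty sequence to detect and
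no sum to complete. The main term needs no separate analysis either: up to a
bounded error it is the average of the sums $\sum_n\varphi(\floor{f(n-u)})$ over
$0\leq u\leq 1$, and one estimate handles $u=0$ and general $u$ together.
Finally, linearization and smoothing can fail only on one common set of indices,
which we count by taking differences. Neither the Erd\H{o}s--Tur\'an inequality
nor Vaaler's theorem is used.

We retain from~\cite{S14} the idea of approximating $f$ by tangents and averaging
over their slopes. The growth estimates of Lemma~\ref{lem:growth} and the
normalization leading to~\eqref{eqn:lower} also come from that paper, and we
prove them again below. The other devices are classical: averaging over shifts,
Fej\'er's kernel, counting points in an arc by their differences, and smoothing
by convolution in the manner of Vinogradov (applied to Beatty sequences
in~\cite{BS09}, for example). The use of $L^1$-norms for digital sums over
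arithmetic progressions, averaged over the modulus, goes back to Fouvry and
Mauduit~\cite{FM96}. Mean square estimates over the slope of a homogeneous Beatty
sequence can be found in~\cite{ABS09,TZ19}.

Throughout, $\e(x)=\exp(2\pi ix)$, and $\Abs x$ is the distance from $x$ to
$\dZ$. Implied constants depend at most on $f$, unless we say otherwise.

\section{Main results}

We prove the following statement. Since $\log A\geq\log 2$, it contains
Theorem~A.

\begin{thm}\label{thm:main}
Let $f$ be admissible, $A_0\geq 2$ and $f'(A_0)\geq 1$. Whenever
$\abs{\varphi}\leq 1$, $A\geq A_0$ is an integer and $z>0$, one has
\begin{equation}\label{eqn:main}
  \frac{\abs{E(A)}}A\leq C\p{\frac{f''(A)}{f'(A)^2}z^2+f'(A)(\log A)J(A,z)},
\end{equation}
where $C$ depends only on $f$.
\end{thm}

The theorem is obtained by averaging a local estimate, which compares two almost
linear sequences of the same slope. Given an integer $K\geq 1$, we denote by
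\[
  \mean{u(k)}=\frac 1{K^2}\sum_{1\leq j,l\leq K}u(j+l)
\]
the triangular mean of $u$ in the variable $k$. It is a convex combination of
$u(2),\ldots,u(2K)$ in which no weight exceeds $1/K$. By orthogonality,
\begin{equation}\label{eqn:fejer}
  P(\lambda):=\abs{\mean{\e(k\lambda)}}
  =\frac 1{K^2}\Biggl|\sum_{j=1}^K\e(j\lambda)\Biggr|^2
  \quad\text{satisfies}\quad
  \int_0^1P(\lambda)\ud\lambda=\frac 1K.
\end{equation}

\begin{prp}\label{prp:local}
Let $b:\dZ\to\dC$ have finite support and satisfy $\abs b\leq 1$, and put
$S(\xi)=\sum_m b(m)\e(m\xi)$. Let $K\geq 1$ be an integer, $\delta>0$ and
$\alpha,\beta_0,\beta_1\in\dR$. Suppose that the real numbers $y_\nu(k)$ satisfy
\[
  0\leq y_\nu(k)-(k\alpha+\beta_\nu)\leq\delta
  \qquad(\nu\in\{0,1\},\ 2\leq k\leq 2K).
\]
Then
\begin{multline*}
  \abs{\mean{b(\floor{y_1(k)})-b(\floor{y_0(k)})}}\\
  \leq\frac{4N(\alpha)}K
  +2\pi\int_\dR\abs{S(\xi)}w(\xi)\min\{1,\abs{(\beta_1-\beta_0)\xi}\}
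   P(\alpha\xi)\ud\xi,
\end{multline*}
where $N(\alpha)$ is the number of integers $0\leq d<2K$ with
$\Abs{d\alpha}\leq\delta$, and
\[
  w(\xi)=\min\left\{1,\frac 1{\abs\xi},\frac 1{\delta\xi^2}\right\}.
\]
\end{prp}

\section{Applications}

For $f(x)=x^c$ we recover~\cite[Corollary 1]{S14} by the same deduction as there,
keeping track of the logarithm.

\begin{cor}\label{cor:powers}
Let $\abs\varphi\leq 1$ and $0<a\leq 1$, and suppose that
\[
  \int_0^1\sup_{x\geq 0}
  \Biggl|\sum_{x<m\leq x+z}\varphi(m)\e(m\theta)\Biggr|\ud\theta
  \leq C_0z^a\qquad(z\geq 1).
\]
Let $1<c<2$ and $\rho=\frac{2-(a+1)c}{3-a}$. Then, for $X\geq 2$,
\[
  \sum_{1\leq n\leq X}\varphi\p{\floor{n^c}}
  -\frac 1c\sum_{1\leq m\leq X^c}\varphi(m)m^{\frac 1c-1}
  \ll_{a,c,C_0}X^{1-\rho}\log X.
\]
\end{cor}

\begin{proof}
Here constants may depend on $a$, $c$ and $C_0$. For $z=A^{(2c-1)/(3-a)}$ we have
$A^{-c}z^2=A^{c-1}z^{a-1}=A^{-\rho}$, so Theorem~\ref{thm:main} gives
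$E(A)\ll A^{1-\rho}\log A$ for integers $A\geq 2$. This extends to real
$A\geq 2$, because $E(A)=E(\floor A)+O(1)$. Now sum over those
$A\in\{X/2,X/4,\ldots\}$ that are at least $2$, noting that $\rho<1$. The terms
left over have $n<4$ or $m<4^c$ and contribute $O(1)$.
\end{proof}

In~\cite{S14} the hypothesis is verified with $a=1/2$ for exponentials of the
Zeckendorf sum of digits, with $a=8/9$ for exponentials of digit sums in two
coprime bases, and, by means of~\cite{FM96}, with some $a<0.4076$ for the
Thue--Morse sequence. These values lead to the ranges $c<4/3$, $c<18/17$ and
$c\leq 1.42$, which our saving of logarithms does not enlarge. For the
Thue--Morse sequence, other methods have since reached $c<3/2$~\cite{MS17} and
$c<2$~\cite{S20}.

\section{Proofs of the main results}

Let $f$ be admissible and $A\geq 2$. We abbreviate
\[
  F=f''(A),\qquad D=f'(3A).
\]
The first lemma collects the consequences of~\eqref{eqn:doubling} that we need.

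\begin{lem}\label{lem:growth}
We have $f''(t)\asymp F$ for $A/2\leq t\leq 3A$. Moreover,
\[
  D\asymp f'(A),\qquad AF\gg 1,\qquad D\ll AF\log A.
\]
\end{lem}

\begin{proof}
The first claim takes at most two applications of~\eqref{eqn:doubling}. It gives
\[
  0\leq D-f'(A)\ll AF\ll\int_{A/2}^Af''(t)\ud t\leq f'(A),
\]
so $D\asymp f'(A)$. For $1\leq t\leq A$ choose $j\geq 0$ with
$2^jt\leq A<2^{j+1}t$. Since $c_1\geq 1/2$, we get $f''(t)\leq 2^{j+1}F\leq 2AF/t$.
Taking $t=1$ shows that $AF\gg 1$, and integration gives
$f'(A)\leq f'(1)+2AF\log A\ll AF\log A$.
\end{proof}

The second lemma carries out the average over the slopes.

\begin{lem}\label{lem:average}
If $Q\geq 0$ is measurable and $1$-periodic and $\xi\neq 0$ is real, then
\[
  \frac 1A\int_A^{2A}Q\bigl(\xi f'(s)\bigr)\ud s
  \ll\p{1+\frac 1{\abs\xi AF}}\int_0^1Q(\lambda)\ud\lambda.
\]
\end{lem}

\begin{proof}
Substitute $\lambda=\xi f'(s)$. Then
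$\abs{\mathrm d\lambda/\mathrm ds}\asymp\abs\xi F$, and the range of $\lambda$ is
covered by $O(\abs\xi AF+1)$ periods of $Q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:local}}

The function
\[
  \Psi(y)=\frac 1\delta\int_0^\delta b(\floor{y+v})\ud v
\]
is continuous, compactly supported and bounded by $1$. Fix $\nu$, and call an
index $2\leq k\leq 2K$ \emph{exceptional} if $k\alpha+\beta_\nu\in[-\delta,0)+\dZ$.
For all other $k$ the floor function is constant on
$[k\alpha+\beta_\nu,k\alpha+\beta_\nu+\delta]$, and hence
\[
  b(\floor{y_\nu(k)})=\Psi(k\alpha+\beta_\nu).
\]
If $k_0$ is the least exceptional index, then every exceptional $k$ satisfies
$\Abs{(k-k_0)\alpha}\leq\delta$. So there are at most $N(\alpha)$ of them.
Replacing $b(\floor{y_\nu(k)})$ by $\Psi(k\alpha+\beta_\nu)$ for both values of
$\nu$ therefore changes the mean in the proposition by at most $4N(\alpha)/K$.

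Next, we have
\[
  \widehat\Psi(\xi):=\int_\dR\Psi(y)\e(\xi y)\ud y
  =S(\xi)\cdot\int_0^1\e(\xi u)\ud u\cdot\frac 1\delta\int_0^\delta\e(-\xi v)\ud v,
\]
so that $|\widehat\Psi(\xi)|\leq\abs{S(\xi)}w(\xi)$. In particular $\widehat\Psi$
is integrable, and the inversion formula holds at every point. It yields
\[
  \mean{\Psi(k\alpha+\beta_1)-\Psi(k\alpha+\beta_0)}
  =\int_\dR\widehat\Psi(\xi)\bigl(\e(-\beta_1\xi)-\e(-\beta_0\xi)\bigr)
   \mean{\e(-k\alpha\xi)}\ud\xi.
\]
The proposition follows from $\abs{\e(x)-\e(y)}\leq 2\pi\min\{1,\abs{x-y}\}$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Write $J=J(A,z)$, and let $M(\theta)$ be the supremum in its definition. Thus $M$
is $1$-periodic and $\int_0^1M(\theta)\ud\theta=zJ$. Note that $f'\geq 1$ on
$[A,\infty)$.

\medskip\noindent\emph{Normalization.}
For integers $n>A$ we have $f(n)\geq f(A)+1$. Hence~\eqref{eqn:main} involves
$\varphi(m)$ only for $f(A)<m\leq f(2A)+z$, and we set $\varphi(m)=0$ for all
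other integers $m$. We may assume that $\max\abs\varphi=1$. Indeed, the case
$\varphi=0$ is trivial, and otherwise~\eqref{eqn:main} for
$\varphi/\max\abs\varphi$ implies~\eqref{eqn:main} for $\varphi$. Each nonzero
value of $\varphi$ is a Fourier coefficient of one of the sums defining $M$, and
so is bounded in modulus by the $L^1$-norm of that sum. Therefore
\begin{equation}\label{eqn:lower}
  zJ\geq 1.
\end{equation}

\medskip\noindent\emph{The error as an integral.}
On $[f(A),\infty)$ the function $g=(f^{-1})'$ is decreasing with values in
$(0,1]$. Consequently
\begin{align*}
  \int_A^{2A}\varphi(\floor{f(s)})\ud s
  &=\int_{f(A)}^{f(2A)}\varphi(\floor y)g(y)\ud y\\
  &=\sum_{f(A)<m\leq f(2A)}\varphi(m)g(m)+O(1).
\end{align*}
Here moving the limits to $\floor{f(A)}+1$ and $\floor{f(2A)}+1$ costs at most
$2$, and replacing $g(y)$ by $g(\floor y)$ then costs at most
$\sum_{m>f(A)}(g(m)-g(m+1))\leq 1$. Since $A$ is an integer, we obtain
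\begin{equation}\label{eqn:integral}
  E(A)=\int_A^{2A}h(s)\ud s+O(1),\qquad
  h(s)=\varphi(\floor{f(\ceil s)})-\varphi(\floor{f(s)}).
\end{equation}

In particular $E(A)\ll A$. This settles the case $z<3D$, where $f'(A)J\gg 1$
by~\eqref{eqn:lower}, and the case $z>AD$, where $Fz^2/f'(A)^2\geq FA^2\gg 1$.
For $3D\leq z\leq AD$ we choose
\[
  K=\floor{\frac z{3D}},\qquad\delta=5K^2\max_{A\leq t\leq 3A}f''(t).
\]
Then $1\leq K\leq A/3$, and Lemma~\ref{lem:growth} shows that
\begin{equation}\label{eqn:parameters}
  K\asymp\frac z{f'(A)},\qquad\delta\asymp FK^2\gg\frac KA\geq\frac 1A.
\end{equation}
As $\abs h\leq 2$, replacing $h(s)$ by $h(s+k)$ changes the integral
in~\eqref{eqn:integral} by at most $4k$. Averaging over $k$, we get
\begin{equation}\label{eqn:shifted}
  E(A)=\int_A^{2A}\mean{h(s+k)}\ud s+O(K).
\end{equation}

\medskip\noindent\emph{The local estimate.}
Fix $s\in(A,2A]$ and put $u_0=s$, $u_1=\ceil s$. For $2\leq k\leq 2K$ the point
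$t=u_\nu+k$ lies in $[s+2,s+3K]\subseteq[A,3A]$. The bounds $1\leq f'\leq D$ on
$[A,3A]$ and Taylor's formula give
\[
  f(s)<\floor{f(t)}\leq f(s)+z,\qquad
  0\leq f(t)-f(s)-(t-s)f'(s)\leq\delta.
\]
Let $b$ equal $\varphi$ on $(f(s),f(s)+z]$ and vanish elsewhere. We apply
Proposition~\ref{prp:local} with
\[
  y_\nu(k)=f(u_\nu+k),\qquad\alpha=f'(s),\qquad\beta_\nu=f(s)+(u_\nu-s)f'(s).
\]
Since $h(s+k)=b(\floor{y_1(k)})-b(\floor{y_0(k)})$, $\abs S\leq M$ and
$\abs{\beta_1-\beta_0}\leq D$, the result is
\begin{equation}\label{eqn:local}
  \abs{\mean{h(s+k)}}\ll\frac{N(f'(s))}K
  +\int_\dR M(\xi)w(\xi)\min\{1,D\abs\xi\}P\bigl(\xi f'(s)\bigr)\ud\xi.
\end{equation}

\medskip\noindent\emph{Averaging over $s$.}
Apply Lemma~\ref{lem:average} to the indicator function of
$\Abs\lambda\leq\delta$, with $\xi=d$ for $1\leq d<2K$. Since $AF\gg 1$, and since
$d=0$ contributes $1$ to $N$, we find that
\begin{equation}\label{eqn:first}
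  \frac 1A\int_A^{2A}\frac{N(f'(s))}K\ud s\ll\frac 1K+\delta.
\end{equation}
The same lemma, together with~\eqref{eqn:fejer}, gives for $\xi\neq 0$
\[
  \min\{1,D\abs\xi\}\,\frac 1A\int_A^{2A}P\bigl(\xi f'(s)\bigr)\ud s
  \ll\frac 1K\p{1+\frac{\min\{D,1/\abs\xi\}}{AF}}.
\]
By Lemma~\ref{lem:growth}, the right hand side is $O((\log A)/K)$ for $\abs\xi<1$
and $O(1/K)$ for $\abs\xi\geq 1$. The integral of $M$ over any unit interval is
$zJ$, and $1/\delta\ll A$ by~\eqref{eqn:parameters}. So the mean over $s$ of the
integral in~\eqref{eqn:local}, whose integrand is nonnegative, is
\begin{equation}\label{eqn:second}
  \ll\frac{zJ}K\Biggl(\log A+\sum_{r\geq 1}
     \min\left\{\frac 1r,\frac A{r^2}\right\}\Biggr)
  \ll\frac{zJ}K\log A.
\end{equation}
From~\eqref{eqn:shifted}--\eqref{eqn:second}, and then~\eqref{eqn:lower}
and~\eqref{eqn:parameters}, we conclude that
\[
  \frac{\abs{E(A)}}A\ll\frac KA+\delta+\frac 1K+\frac{zJ}K\log A
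  \ll FK^2+\frac{zJ}K\log A.
\]
As $K\asymp z/f'(A)$, this is~\eqref{eqn:main}.
\qed

\begin{thebibliography}{9}

\bibitem{ABS09}
A.~G. Abercrombie, W.~D. Banks and I.~E. Shparlinski,
\emph{Arithmetic functions on Beatty sequences},
Acta Arith. 136 (2009), 81--89.

\bibitem{BS09}
W.~D. Banks and I.~E. Shparlinski,
\emph{Prime numbers with Beatty sequences},
Colloq. Math. 115 (2009), 147--157; arXiv:0708.1015.

\bibitem{FM96}
E.~Fouvry and C.~Mauduit,
\emph{Sommes des chiffres et nombres presque premiers},
Math. Ann. 305 (1996), 571--599.

\bibitem{MR05}
C.~Mauduit and J.~Rivat,
\emph{Propri\'et\'es $q$-multiplicatives de la suite $\lfloor n^c\rfloor$, $c>1$},
Acta Arith. 118 (2005), 187--203.

\bibitem{MS17}
C.~M\"ullner and L.~Spiegelhofer,
\emph{Normality of the Thue--Morse sequence along Piatetski-Shapiro sequences,~II},
Israel J. Math. 220 (2017), 691--738; arXiv:1511.01671.

\bibitem{P53}
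I.~I. Piatetski-Shapiro,
\emph{On the distribution of prime numbers in sequences of the form $[f(n)]$},
Mat. Sbornik N.S. 33 (1953), 559--566.

\bibitem{S14}
L.~Spiegelhofer,
\emph{Piatetski-Shapiro sequences via Beatty sequences},
Acta Arith. 166 (2014), 201--229; arXiv:1707.05094.

\bibitem{S20}
L.~Spiegelhofer,
\emph{The level of distribution of the Thue--Morse sequence},
Compos. Math. 156 (2020), 2560--2587; arXiv:1803.01689.

\bibitem{TZ19}
M.~Technau and A.~Zafeiropoulos,
\emph{Metric results on summatory arithmetic functions on Beatty sets},
arXiv:1907.06050.

\end{thebibliography}

\end{document}
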